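\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}

\title{Optimal mixing of Glauber dynamics within each phase of the random cluster model on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
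We study Glauber dynamics for the random cluster model on the random $\Delta$-regular graph, started from the all-in or the all-out configuration. Galanis, Goldberg and Smolarova showed that these starting states give polynomial mixing when $\Delta\geq5$ and $q$ is sufficiently large. Galanis and \v{S}tefankovi\v{c} recently obtained the bound $n^{3/2+o(1)}$ for all $\Delta\geq 3$ and $q>2$.

We prove that the mixing time is $\Theta(n\log n)$ for every $\Delta\geq3$, every real $q>1$ and every $\beta\neq\beta_c$. More generally, each of the two chains reaches its own phase in $\Theta(n\log n)$ steps throughout the metastability window, including at $\beta_c$ and where that phase has exponentially small probability. The proof censors the chain to a pruned ball, chosen according to the current configuration, on which entropy factorises with a uniform constant.
\end{abstract}

\section{Introduction}

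When a Gibbs distribution has two competing phases, Glauber dynamics needs exponential time to cross from one to the other. One nevertheless expects the chain to equilibrate quickly inside a phase if it is started there. In this paper we determine how long this takes for the random cluster model on the random regular graph.

Let $G=(V,E)$ be a graph and let $q>1$ and $\beta>0$ be reals. A \emph{configuration} is a set $F\subseteq E$ of \emph{in-edges}, and $\Omega$ is the set of all configurations. The weight of $F$ is $\wt(F)=q^{c(F)}(\emm^\beta-1)^{|F|}$, where $c(F)$ counts the components of $(V,F)$. The random cluster (RC) distribution $\pi_G$ is proportional to $\wt$. A step of the \emph{RC dynamics} resamples a uniformly random edge from $\pi_G$, given the other edges. The \emph{mixing time from $X_0$} is the first time at which the chain started from $X_0$ is within total variation distance $1/4$ of $\pi_G$. The \emph{all-in} and \emph{all-out} configurations are $E$ and $\emptyset$. We write $G\sim\G_{n,\Delta}$ for a uniformly random $\Delta$-regular graph on $n$ vertices, and ``w.h.p.'' for ``with probability $1-o(1)$''.

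Three thresholds $\beta_u\leq\beta_c\leq\beta_s$ govern the model on $G\sim\G_{n,\Delta}$. The ordered phase, which has a giant component, is locally stable for $\beta>\beta_u$ (see Section~\ref{sec:phases} for the definition of $\beta_u$). The disordered phase, which has only small components, is locally stable for $\beta<\beta_s$. The dominant phase changes at $\beta_c$. Explicitly,
\[
\beta_s=\log\Big(1+\frac{q}{\Delta-2}\Big),\qquad \beta_c=\log\frac{q-2}{(q-1)^{1-2/\Delta}-1}\quad\text{for }q>2.
\]
For $q\leq2$ we have $\beta_u=\beta_s$, and $\beta_c$ denotes this common value. For $q>2$ the three thresholds are distinct, and in the window $(\beta_u,\beta_s)$ the worst-case mixing time is exponential (see \cite{COGGRSV,BBC}).

Galanis, Goldberg and Smolarova \cite{GGS} showed that a good initialisation avoids this bottleneck when $\Delta\geq5$ and $q$ is sufficiently large. Their bound is $O(n\log n)$ from all-out for $\beta<\beta_c$. From all-in for $\beta>\beta_c$ it is $O(n^{C(\Delta)})$, improving to $O(n\log n)$ for integer $q$. The best previous bound covering all $\Delta\geq3$, all $q>2$ and all $\beta\neq\beta_c$ is $n^{3/2+o(1)}$, due to Galanis and \v{S}tefankovi\v{c} \cite{GS}. Our main result gives the optimal bound with no restriction on $\Delta$ or $q$. Implicit constants may depend on $\Delta,q,\beta$ but not on $n$.

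\begin{theorem}\label{thm:main}
Let $\Delta\geq3$ be an integer and let $q>1$ and $\beta>0$ be reals. The following holds w.h.p.\ over $G\sim\G_{n,\Delta}$.
\begin{enumerate}
\item If $\beta<\beta_c$, the RC dynamics has mixing time $\Theta(n\log n)$ from all-out.
\item If $\beta>\beta_c$, the RC dynamics has mixing time $\Theta(n\log n)$ from all-in.
\end{enumerate}
\end{theorem}

The proof does not need the phase to be dominant. Let $\pi_G^\dis$ and $\pi_G^\ord$ be $\pi_G$ conditioned on the disordered and the ordered phase (Definition~\ref{def:phases}).

\begin{theorem}\label{thm:phase}
Let $\Delta\geq3$, $q>1$, $\beta>0$ and $K>0$. There is $C>0$ such that the following holds w.h.p.\ over $G\sim\G_{n,\Delta}$, for all $t$ with $Cn\log n\leq t\leq n^2$.
\begin{enumerate}
\item If $\beta<\beta_s$, the RC dynamics from all-out satisfies $\|X_t-\pi_G^\dis\|_\TV\leq n^{-K}$.
\item If $\beta>\beta_u$, the RC dynamics from all-in satisfies $\|X_t-\pi_G^\ord\|_\TV\leq n^{-K}$.
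\end{enumerate}
In both cases the distance is $1-o(1)$ for $t\leq\frac15|E|\log n$.
\end{theorem}

For $q>2$ these two ranges cover every $\beta>0$, and both contain $\beta_c$. For $1<q\leq2$ they miss the single point $\beta=\beta_c$, where the transition is continuous; we prove nothing there.

\subsection{Further related work}

Helmuth, Jenssen and Perkins \cite{HJP} described the transition for large $q$ and gave a sampler based on the cluster expansion. Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} located $\beta_c$ for all real $q>2$, using a two-spin approximation of the model that we also rely on. The study of mixing within a phase from an extreme state goes back to Gheissari and Sinclair \cite{GSin}.

For integer $q\geq3$, Galanis, Goldberg and Smolarova \cite{GGS2} used planting to obtain $O(n\log n)$ bounds for $\beta\leq\beta_c$, and for $\beta\geq\beta_c$ when $q\geq(5\Delta)^5$. The $n^{3/2+o(1)}$ bounds of \cite{GS} come from weak Poincar\'e inequalities and annealing. They hold for $\beta>\beta_c-\delta$ from all-in and for $\beta<\beta_c+\delta$ from all-out, for some $\delta>0$.

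From worst-case starting states, Blanca and Gheissari \cite{BG} proved $\Theta(n\log n)$ mixing for $\beta<\beta_u$. For $\beta>\beta_s$, Blanca, Gheissari, Park and Zhang \cite{BGPZ} proved $n^{1+o(1)}$ mixing when $q\geq C\log\Delta$, and Li \cite{Li} extended this to all $q>2$. Our results concern the two extreme starting states and do not improve these worst-case bounds.

\subsection{Methods}

The argument of \cite{GGS} needs the boundary of a tree-like ball to have influence $o(1/n)$ on its centre, which fails for general parameters. We show instead that the expected number of disagreements with a stationary chain contracts. This scheme, implemented by censoring to balls \cite{PW}, was used by Mossel and Sly \cite{MS} for the Ising model. Li \cite{Li} used it for the RC model, together with the choice between two radii that we adopt to handle short cycles.

To reach $O(n\log n)$, a ball must equilibrate in $O(\log n)$ sweeps. The obstacle is that a typical boundary condition has weakly wired spots, near which we have no uniform mixing bound. Our main new step is to \emph{freeze} the subtrees above these spots. The frozen set depends only on the configuration outside the ball, so the censoring inequality still applies. On the pruned ball we prove entropy factorisation with a uniform constant, following the recursion of Martinelli, Sinclair and Weitz \cite{MSW}. We pass from spins to edges in the spirit of Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda \cite{BCSV}.

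The required properties of a typical configuration are proved by planting, as in \cite{GGS2,GS}. Planting needs a sharp lower bound on the weight of the phase. The second new step is to obtain one for a \emph{subdominant} phase. We interpolate in an external field, as in \cite{DM}, and run Weitz's recursion \cite{Weitz} inside the phase.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:phase}}\label{sec:outline}

Throughout, $b=\Delta-1$, $m=|E|$, $w=\emm^\beta-1$, $p=\frac{w}{1+w}$ and $\hat p=\frac w{q+w}<p$. An updated edge becomes an in-edge with probability $p$ if its endpoints are connected by the other in-edges, and with probability $\hat p$ otherwise. Hence the coupling that uses the same edge and the same uniform number in two copies of the chain preserves inclusion. We call it the \emph{monotone coupling}. The letters $c$ and $C$ denote positive constants that may change from line to line.

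\subsection{The ordered and disordered phases}\label{sec:phases}

The model on a tree is described by the functions
\[
\psi(h)=\log\frac{(1+w)\emm^h+q-1}{\emm^h+q-1+w},\qquad g(h)=b\psi(h)-h .
\]
We have $\psi(0)=0$ and $\psi(\infty)=\beta$, and $\psi(h)$ is strictly increasing in $\beta$ when $h>0$. Differentiating gives
\begin{equation}\label{eq:psi}
\frac1{\psi'(h)}=1+\frac{(1+w)\emm^h+(q-1)(q-1+w)\emm^{-h}+2(q-1)}{w(q+w)} .
\end{equation}
So $\gamma:=\sup\psi'<1$, and $\psi'$ strictly increases and then strictly decreases. Thus $g$ decreases, then increases on a possibly empty interval, and then decreases. Also $\psi'(0)=\hat p$, so $g'(0)<0$ if and only if $\beta<\beta_s$.

Let $\beta_u$ be the infimum of those $\beta$ for which $g$ is positive somewhere on $(0,\infty)$. If $q\leq2$, then \eqref{eq:psi} shows that $g$ is concave on $[0,\infty)$, so $\beta_u=\beta_s$. For $\beta>\beta_u$, the shape of $g$ gives the following facts.
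\begin{itemize}
\item The set $\{h>0: g(h)>0\}$ is an interval $(h_-,h_+)$, and $\sup_{h\geq h_+}\psi'(h)<1/b$.
\item We have $h_->0$ if and only if $\beta<\beta_s$. In that case $g>0$ on $(-\infty,0)$.
\end{itemize}
Define $\alpha(h)$, $\alpha_\pm$ and $\zeta_\pm$ by
\[
\alpha(h)=\frac{\emm^{h+\psi(h)}}{\emm^{h+\psi(h)}+q-1},\qquad \alpha_\pm=\alpha(h_\pm)=\frac1q+\Big(1-\frac1q\Big)\zeta_\pm .
\]
A component is \emph{cyclic} if it contains a cycle. Let $\zeta(F)$ be the fraction of vertices that lie in cyclic components of $(V,F)$. This is an increasing function of $F$.

\begin{definition}\label{def:phases}
For $\beta>\beta_u$, the \emph{ordered phase} is $\Omega^\ord=\{F:\zeta(F)\geq\zeta_-\}$. For $\beta<\beta_s$, the \emph{disordered phase} is $\Omega^\dis=\{F:\zeta(F)<\zeta_-\}$ if $\beta>\beta_u$, and $\Omega^\dis=\Omega$ otherwise. The ordered phase is \emph{dominant} if $\beta>\beta_c$, and the disordered phase is dominant if $\beta<\beta_c$.
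\end{definition}

From now on we fix one of the two phases, call it $\Omega^\circ$, and let $\mu=\pi_G(\cdot\mid\Omega^\circ)$. We also fix constants $h_0>0$ and $\theta<1/b$ as follows.
\begin{itemize}
\item In the ordered case, $h_0\in(h_-,h_+)$ and $\psi'\leq\theta$ on $[h_0,\infty)$. Note that $b\psi(h_0)>h_0$.
\item In the disordered case, $\psi'\leq\theta$ on $[0,h_0]$.
\end{itemize}

Given a rooted tree and a set $\W$ of \emph{wired} vertices, the \emph{message} of a vertex $u$ is
\[
h_u=\infty\ \text{ if }u\in\W,\qquad h_u=\sum_{u'\text{ child of }u}\psi(h_{u'})\ \text{ otherwise.}
\]
Messages are nonnegative and increase with $\W$. The RC measure of a graph with wired set $\W$ gives $F$ the weight $w^{|F|}q^{k}$, where $k$ is the number of components disjoint from $\W$.

\subsection{First ingredient: typical configurations within a phase}\label{sec:good}

Fix $\kappa\in(0,1)$ with $b^\kappa(b\theta)^{1-\kappa}<1$, and let $R_2=\lfloor\frac1{10}\log_bn\rfloor$ and $R_1=\lfloor\kappa R_2\rfloor$. Let $B(v,R)$ be the graph formed by the edges that have an endpoint at distance less than $R$ from $v$. W.h.p.\ every $B(v,R_2)$ contains at most one cycle \cite[Lemma 2.1]{LS}, and we assume this from now on.

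For each edge $e$ fix an endpoint $v$. Set $(R_e,r_e)=(R_1,1)$ if $B(v,R_1)$ is a tree, and $(R_e,r_e)=(R_2,R_1+1)$ otherwise. The ball $B_e=B(v,R_e)$ consists of the \emph{top} $B(v,r_e)$, which contains $e$, together with disjoint complete $b$-ary trees hanging from the vertices at distance $r_e$ from $v$. The \emph{leaves} are the vertices at distance $R_e$. Heights are measured from the leaves, and $T_x$ is the subtree below $x$.

Let $s=\lceil\log^7n\rceil$. Given $e$ and $F$, a \emph{cluster} is a component of $(V,F\setminus E(B_e))$. It is \emph{big} if it has more than $s$ vertices, and \emph{small} otherwise. A leaf is \emph{big} if its cluster is big. A leaf is \emph{merged} if its cluster is small and contains another leaf.

In the ordered case, choose integers $\ell\geq j_0\geq1$ such that
\begin{equation}\label{eq:block}
b\psi(h_0)-\beta\gamma^{j_0-1}\geq h_0,\qquad \theta^{\ell-j_0}\leq b^{-\ell}.
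\end{equation}
Let $L$ be a large constant (fixed in Section~\ref{sec:planted}) and let $J=\lceil\log_2(4s)\rceil$.

\begin{definition}
A vertex $x$ of height $L$ is \emph{weak} if its message in $T_x$, with the big leaves wired, is less than $h_0$. For $1\leq i\leq J$, a vertex of height $L+i\ell$ is \emph{weak} if at least two of its descendants $\ell$ levels below are weak. The vertices of height $L+J\ell=O(\log\log n)$ are the \emph{cut vertices}.
\end{definition}

\begin{definition}\label{def:good}
In the ordered case, $F$ is \emph{good} if $\zeta(F)\geq\frac12(\zeta_-+\zeta_+)$ and, for every edge~$e$:
\begin{itemize}
\item[(G1)] there is at most one big cluster, and if there is one then it is cyclic;
\item[(G2)] at most $s$ leaves are merged;
\item[(G3)] no cut vertex is weak.
\end{itemize}
In the disordered case, given a constant $M$, we call $F$ \emph{good} if $\zeta(F)\leq s^2/n$, all components of $(V,F)$ have at most $s$ vertices, and for every $e$ at most $M$ leaves are merged.
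\end{definition}

\begin{observation}\label{obs:stay}
If $F$ is good, then every configuration that agrees with $F$ outside some $B_e$ belongs to $\Omega^\circ$.
\end{observation}
\begin{proof}
Any vertex counted by $\zeta(F\cup E(B_e))$ but not by $\zeta(F\setminus E(B_e))$ lies in an acyclic cluster that meets $B_e$. Such clusters are small, so the two values differ by at most $s|V(B_e)|/n=o(1)$.
\end{proof}

\begin{theorem}\label{thm:good}
There is $\varrho\in(0,1)$ such that, for every $K>0$ and all sufficiently large $M$, the following holds w.h.p.\ over $G$. With probability at least $1-n^{-K}$, a sample $F\sim\mu$ is good and satisfies $\big||F|-\varrho m\big|\leq n^{3/4}$. If the phase is dominant, the same holds for $F\sim\pi_G$.
\end{theorem}

\subsection{Second ingredient: local mixing on pruned balls}

We say that a measure on $\{0,1\}^\Lambda$ \emph{factorises entropy with constant $C$} if $\Ent f\leq C\sum_{i\in\Lambda}\Eb[\Ent_if]$ for all $f\geq0$. Here $\Ent f=\Eb[f\log f]-\Eb f\log\Eb f$, and $\Ent_i$ is taken conditionally on all coordinates other than $i$.

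\begin{theorem}\label{thm:tree}
Consider a finite rooted tree, with wired set $\W$, in which the root has at most $\Delta$ children and every other vertex has at most $b$. Suppose that
\begin{equation}\label{eq:I}
\prod_{u\in P}\psi'(h_u)\leq A\,b^{-|P|}\qquad\text{for every downward path $P$ of vertices,}
\end{equation}
where $\psi'(\infty)=0$. Then the RC measure factorises entropy with a constant that depends only on $A,\Delta,q,\beta$.
\end{theorem}

\begin{remark}
For $\beta>\beta_u$, all messages in a complete tree with wired leaves are at least $h_+$, so \eqref{eq:I} holds. The RC dynamics on such a tree with $N$ vertices therefore mixes in $O(N\log N)$ steps for all real $q>1$. This was known for integer $q$ \cite{BCSV}; for real $q$ and $\beta>\beta_s$ the bound was $N^{1+o(1)}$ \cite{BGPZ}.
\end{remark}

In the ordered case, let $\Lambda_e(F)$ be the set of edges of $B_e$ that do not lie in $T_x$ for any weak vertex $x$. In the disordered case, let $\Lambda_e(F)=E(B_e)$. In both cases $\Lambda_e(F)$ depends only on $F\setminus E(B_e)$. Run the RC dynamics from $F$ for $T$ steps, ignoring all updates outside $\Lambda_e(F)$, and let $Q_e(F)$ be the probability that $e$ is an in-edge at the end.

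\begin{lemma}\label{lem:contract}
There is $a>0$ such that, for all $K$ and $M$, the following holds for some $T=O(n\log n)$ and every good $Y$. In the ordered case, every $X\supseteq Y$ satisfies
\[
\sum_e\big(Q_e(X)-Q_e(Y)\big)\leq n^{-a}|X\setminus Y|+n^{-K}.
\]
In the disordered case, every $X\subseteq Y$ satisfies $\sum_e(Q_e(Y)-Q_e(X))\leq n^{-a}|Y\setminus X|+n^{-K}$.
\end{lemma}

\subsection{Combining the ingredients}

We use the censoring inequality of Peres and Winkler \cite[Theorem 1.1 and its proof]{PW}. Consider heat-bath updates of a monotone system, started from a law whose density with respect to the stationary law is increasing. Then the density remains increasing, and omitting a prescribed set of updates makes the final law stochastically larger. The RC model is a monotone system, also after conditioning on any set of edges.

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
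We treat the ordered case; for the disordered case reverse all inclusions and the order. Apply Theorem~\ref{thm:good} and Lemma~\ref{lem:contract} with $K+4$ in place of $K$, and put $\delta=n^{-K-4}$.

Let $(X_t)$ start from all-in. Let $(Y_t)$ start from $\mu$ and reject all moves that leave $\Omega^\circ$, so that $Y_t\sim\mu$ for all $t$. Run both under the monotone coupling. By Observation~\ref{obs:stay}, no move from a good configuration is rejected. Hence, with $d_t=\Eb|X_t|-\Eb|Y_t|$, for $t\leq n^2$ we have
\begin{equation}\label{eq:order}
\Pr(Y_t\not\subseteq X_t)\leq n^2\delta,\qquad \Eb|X_t\setminus Y_t|\leq d_t+mn^2\delta .
\end{equation}

Fix $e$. The law of $X_t$ has an increasing density, so ignoring the updates outside $B_e$ after time $t$ can only increase the probability that $e\in X_{t+T}$. Having done so, condition on $X_t\setminus E(B_e)$. The conditional law inside $B_e$ still has an increasing density with respect to the conditional RC measure, and the set $\Lambda_e(X_t)$ is now fixed. A second application of the censoring inequality gives
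\[
\Pr(e\in X_{t+T})\leq\Eb\, Q_e(X_t).
\]
Let $\mathcal C$ be the set of configurations all of whose modifications inside $B_e$ lie in $\Omega^\circ$. The censored chain preserves $\pi_G(\cdot\mid\mathcal C)$, and by Observation~\ref{obs:stay} this measure is within distance $\delta$ of $\mu$. So $|\Eb\,Q_e(Y_t)-\mu(e\in F)|\leq2\delta$.

Now sum over $e$, and apply Lemma~\ref{lem:contract} on the event that $Y_t$ is good and $Y_t\subseteq X_t$. With \eqref{eq:order} this gives
\[
d_{t+T}\leq n^{-a}d_t+O(n^{-K-1}).
\]
Since $d_t\leq m$ always, $d_t=O(n^{-K-1})$ whenever $\lceil(K+2)/a\rceil T\leq t\leq n^2$. For such $t$, \eqref{eq:order} yields $\Pr(X_t\neq Y_t)\leq n^{-K}$.

For the lower bound, let $t\leq\frac15m\log n$ and let $U$ be the set of edges not chosen up to time $t$. With probability $1-o(1)$ we have $|U|=\Omega(n^{4/5})$. Given the sequence of chosen edges, $Y_t$ still has law $\mu$, so $Y_t$ is independent of $U$. Moreover $U$ is uniform given its size. Hence, with probability $1-o(1)$,
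\[
|X_t|\geq|Y_t\cup U|\geq\varrho m+\Omega(n^{4/5}).
\]
This event has probability $o(1)$ under $\mu$, by Theorem~\ref{thm:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Good configurations belong to $\Omega^\circ$. So for a dominant phase, Theorem~\ref{thm:good} gives $\|\pi_G-\mu\|_\TV\leq n^{-K}$. Now apply Theorem~\ref{thm:phase}.
\end{proof}

\subsection{Organisation of the rest of the paper}
Section~\ref{sec:contract} deduces Lemma~\ref{lem:contract} from Theorem~\ref{thm:tree}. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}, and Section~\ref{sec:static} proves Theorem~\ref{thm:good}.

\section{Contraction of the disagreements}\label{sec:contract}

We will use the Holley--Stroock perturbation principle: if the ratio of two measures lies in $[1/c,c]$, then their best factorisation constants differ by a factor of at most $c^2$. It follows from the formula $\Ent f=\inf_{y>0}\Eb[f\log(f/y)-f+y]$.

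\subsection{Comparison systems}

A \emph{system} is obtained from $B_e$ by deleting the edges of some subtrees $T_x$, keeping their roots, and wiring some vertices. We only delete and wire at or below the cut vertices. If $B_e$ contains a cycle, take a breadth-first spanning tree and additionally wire both endpoints of the one non-tree edge. We call the system \emph{stable} if the resulting tree satisfies \eqref{eq:I} with $A=O(1)$.

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item For every $K$ there is $T=O(n\log n)$ with the following property. In a stable system, from any starting state, $T$ steps of the RC dynamics (with updates outside the system ignored) give distance at most $n^{-K}$ from stationarity.
\item If two systems have messages $h_z$ and $h_z'$ at the vertices $z$ of depth $r_e$, then their stationary probabilities that $e$ is an in-edge differ by at most $\sum_z|h_z-h'_z|$.
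\end{enumerate}
\end{lemma}
\begin{proof}
Wiring the endpoints of the non-tree edge changes each weight by a factor of at most $q^2$, and makes that edge independent of the others. By Theorem~\ref{thm:tree} and the perturbation principle, a stable system factorises entropy with some constant $C$. By convexity, each step multiplies the relative entropy by at most $1-1/(Cm)$. The initial relative entropy is $O(n)$, so Pinsker's inequality gives the first item.

For the second item, sum out the subtree $T_z$. Let $Z_1$ be the weight of its configurations in which $z$ is connected to a wired vertex. Let $Z_0$ be the weight of the others, omitting the factor $q$ for the component of $z$. Induction on the tree shows that $(Z_0+Z_1)/Z_0=\emm^{h_z}$. Hence the law of the configuration $F$ on the top is proportional to
\[
w^{|F|}\prod_{\text{components }H}\Big(\emm^{\sum_{z\in H}h_z}+q-1\Big).
\]
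The logarithmic derivative of this weight in each $h_z$ lies in $[0,1]$. So every probability is $1$-Lipschitz in each $h_z$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:contract}}

Call an edge $f$ \emph{relevant for $e$} if it lies in $B_e$, or if it has an endpoint in a small cluster of $Y$ that contains a leaf of $B_e$. Let $D_e$ be the number of edges of $X\triangle Y$ that are relevant for $e$.

For a vertex $u$, fix a set $S_u\ni u$ that is connected in $(V,Y)$ and has $s+1$ vertices. If the component of $u$ is smaller than that, let $S_u$ be the whole component. If $S_u$ misses $B_e$, then the cluster of $u$ is big or contains no leaf. So if $f$ is relevant for $e$, then $B_e$ meets $S_u$ for an endpoint $u$ of $f$. It follows that $f$ is relevant for $O(sb^R)$ edges $e$ with $R_e=R$. By the choice of $\kappa$, there is $a>0$ such that
\[
\sum_e\theta^{R_e-r_e}D_e\leq Cs\Big((b\theta)^{R_1}+b^{R_1}(b\theta)^{R_2-R_1}\Big)|X\triangle Y|\leq Cs\,n^{-2a}|X\triangle Y| .
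\]
It therefore suffices to bound each summand in Lemma~\ref{lem:contract} by
\begin{equation}\label{eq:goal}
(\log n)^{O(1)}\,\theta^{R_e-r_e}D_e+2n^{-K-2}.
\end{equation}

Suppose first that $D_e=0$. Then $X$ and $Y$ agree on $B_e$, and the small clusters of $Y$ that contain leaves are also clusters of $X$. In the ordered case all remaining leaves lie in one big cluster, in both $Y$ and $X$. So $X$ and $Y$ have the same big leaves and induce the same connections between leaves. Hence $Q_e(X)=Q_e(Y)$. From now on assume that $D_e\geq1$.

\medskip\noindent\textbf{The ordered case.}
Call a cut vertex $x$ \emph{dirty} if $T_x$ contains an edge of $X\setminus Y$, or a leaf that is merged in $Y$, or a leaf whose cluster in $Y$ is small and is incident to an edge of $X\setminus Y$ outside $B_e$. Otherwise call $x$ \emph{clean}. By (G2) there are at most $s+2D_e\leq3sD_e$ dirty vertices. Below a clean vertex, $X$ and $Y$ have the same in-edges, the same big leaves and the same weak vertices. Furthermore, every leaf there that is not big is the only leaf in its cluster, in both configurations.

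We define two systems.
\begin{itemize}
\item The \emph{lower system} has edge set $\Lambda_e(Y)$. A remaining leaf is wired if it is big in $Y$. The root $z$ of a maximal deleted subtree is wired if in-edges of $Y$ inside $T_z$ join it to a big leaf.
\item The \emph{upper system} is obtained from the lower one by deleting $T_x$ and wiring $x$, for every dirty $x$.
\end{itemize}
By (G1), the wired vertices of the lower system are connected to each other in $Y\setminus\Lambda_e(Y)$. So the censored chain from $Y$ dominates the chain of the lower system. In the censored chain from $X$, a path of in-edges that leaves the upper system and re-enters it at another vertex does so at two wired vertices. So this chain is dominated, on the edges of the upper system, by the chain of the upper system.

We claim that in the lower system every non-weak vertex of height $L+i\ell$ has message at least $h_0$. For $i=0$ this is the definition. For $i\geq1$, consider the block of $\ell$ levels below such a vertex. By induction, all vertices at the bottom of the block have message at least $h_0$, with at most one exception. Without an exception, all higher vertices of the block would have message at least $b\psi(h_0)$. The exception lowers the message $j$ levels above it by at most $\beta\gamma^{j-1}$. By \eqref{eq:block}, only the exception and its $j_0-1$ nearest ancestors can have message below $h_0$. This proves the claim.

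It also shows that the product of $\psi'(h_u)$ along a path through a whole block is at most $\theta^{\ell-j_0}\leq b^{-\ell}$. By (G3), all cut vertices have message at least $h_0$. Hence so do all vertices above them, since each of these has at least $b$ children or is a wired endpoint of the non-tree edge. Thus \eqref{eq:I} holds with $A=b^{L+2\ell+1}$, and the lower system is stable. The same argument applies to the upper system, whose messages are at least as large.

At the cut level the messages of the two systems differ only at dirty vertices. Above this level all messages are at least $h_0$, and $\psi$ is $\theta$-Lipschitz on $[h_0,\infty)$. Hence
\[
\sum_z|h_z-h'_z|\leq3sD_e\cdot\beta\,\theta^{R_e-r_e-(L+J\ell)-1}.
\]
Since $L+J\ell=O(\log\log n)$, Lemma~\ref{lem:system} gives \eqref{eq:goal}.

\medskip\noindent\textbf{The disordered case.}
Let the lower system be $B_e$ with no wired vertex. Let the upper system be $B_e$ with the leaves that are merged in $Y$ wired; there are at most $M$ of these. The censored chain from $X$ dominates the chain of the lower system, and the censored chain from $Y$ is dominated by the chain of the upper system.

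We have $\psi(h)\leq\min\{\gamma h,\beta\}$ for $h\geq0$. So a wired vertex contributes at most $\beta\gamma^{j-1}$ to the message $j$ levels above it. With at most $M+2$ wired vertices, only $O(1)$ vertices have message above $h_0$, and both systems are stable. In the hanging trees these vertices have height $O(1)$, and $\psi(h)\leq\theta h$ on $[0,h_0]$. Therefore $\sum_z|h_z-h'_z|=O(\theta^{R_e-r_e})$, and \eqref{eq:goal} follows from Lemma~\ref{lem:system}.\qed

\section{Entropy factorisation on trees}\label{sec:tree}

We use the following two-spin representation, which is the rank-two model of \cite{BBC}. For $\sigma\in\{+,-\}^V$ and $F\subseteq E$, let
\begin{equation}\label{eq:omega}
\omega(\sigma,F)=(q-1)^{|\sigma^{-1}(-)|}\prod_{\{u,v\}\in F}\begin{cases}w&\text{if }\sigma_u=\sigma_v=+,\\ w/(q-1)&\text{if }\sigma_u=\sigma_v=-,\\0&\text{otherwise.}\end{cases}
\end{equation}
Apart from the factor $w^{|F|}$, an acyclic component contributes $1$ if its spin is $+$, and $q-1$ if its spin is $-$. So on a tree with $\sigma$ fixed to $+$ on $\W$, the marginal law of $F$ is exactly the RC measure. Given $\sigma$, the edges are independent.

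The marginal law of $\sigma$ is a Markov chain indexed by the tree. In the subtree $T_u$ alone, the odds of $\sigma_u=+$ against $\sigma_u=-$ are $\emm^{h_u}:(q-1)$. Given the spin of the parent of $u$, the probability that $\sigma_u=+$ is
\[
\frac{(1+w)\emm^{h_u}}{(1+w)\emm^{h_u}+q-1}\ \text{ if the parent is }+,\qquad\frac{\emm^{h_u}}{\emm^{h_u}+q-1+w}\ \text{ if the parent is }-.
\]
The difference between these two values is $\psi'(h_u)$. For $u\notin\W$ we have $0\leq h_u\leq\Delta\beta$, so all of these probabilities are bounded away from $0$ and $1$.

In this section we assume \eqref{eq:I}, and constants depend only on $A,\Delta,q,\beta$. Let $I_x$ be the indicator of $\sigma_x=+$. Lemmas~\ref{lem:subg} and~\ref{lem:spin} adapt the method of \cite{MSW}.

\begin{lemma}\label{lem:subg}
Let $x\notin\W$ and $D\geq2$, and condition on the spins outside $T_x$. Let $\phi$ be the conditional expectation of $I_x$ given the spins $D$ levels below $x$. Then $\Eb\,\emm^{t(\phi-\Eb\phi)}\leq\exp(C\emm^{-cD}t^2)$ for all real $t$.
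\end{lemma}
\begin{proof}
Let $H_u$ be the messages obtained by putting $\pm\infty$ at depth $D$ according to the observed spins. Fix a small constant $c_1>0$ and let $k=\lceil c_1D\rceil$. The quantities $\phi$ and $\Eb\phi$ are the same logistic function of $H_x$ and of $h_x$, respectively. Hence
\[
|\phi-\Eb\phi|\leq|H_x-h_x|\leq\gamma^{k-1}\Sigma,\qquad\text{where }\Sigma=\sum_{z\text{ at depth }k}\xi_z,\quad\xi_z=|\psi(H_z)-\psi(h_z)|\leq C.
\]
Given the spins at depth $k$, the $\xi_z$ are independent, and $\xi_z=0$ for $z\in\W$.

For $z\notin\W$, work in $T_z$ alone and let $\phi_z=\emm^{H_z}/(\emm^{H_z}+q-1)$. This is the conditional expectation of $I_z$ given the observed spins, so
\[
\Var\,\phi_z=\Cov(\phi_z,I_z)\leq\Eb[\phi_z\mid\sigma_z=+]-\Eb[\phi_z\mid\sigma_z=-].
\]
Couple the two conditional chains from the top down. An observed spin differs with probability equal to the product of $\psi'(h_u)$ along the path to it. By \eqref{eq:I}, the expected number of differences is $O(1)$. Each difference changes $\phi_z$ by $O(\gamma^{D-k})$, so $\Var\,\phi_z=O(\gamma^{D-k})$.

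The function $\psi(h)$ is Lipschitz in $\emm^h/(\emm^h+q-1)$, and both values of $\sigma_z$ have probability $\Omega(1)$. Therefore $\Eb[\xi_z\mid\sigma_z]=O(\gamma^{(D-k)/2})$. For small $c_1$ we have $\Delta^k\gamma^{(D-k)/2}=O(1)$, and then $\Eb\,\emm^\Sigma=O(1)$.

If $|t|\leq\gamma^{1-k}/2$, it follows that
\[
\Eb\,\emm^{t(\phi-\Eb\phi)}\leq1+t^2\gamma^{2k-2}\,\Eb[\Sigma^2\emm^{\Sigma/2}]\leq\exp(C\gamma^{2k}t^2).
\]
For larger $|t|$, use the trivial bound $\emm^{|t|}\leq\exp(2\gamma^{k-1}t^2)$.
\end{proof}

\begin{lemma}\label{lem:spin}
The law of $\sigma$ factorises entropy with constant $O(1)$.
\end{lemma}
\begin{proof}
Let $f\geq0$ be a function of $\sigma$. For a vertex set $U$, write $\Ent_U$ for entropy conditional on the spins outside $U$. Let $f_{x,j}$ be the conditional expectation of $f$ given the spins outside $T_x$ and those at depth at most $j$ in $T_x$. Put $a_x=\Eb\,\Ent_{T_x}f_{x,0}$. We first note that
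\begin{equation}\label{eq:chain}
\Eb\,\Ent_{T_x}f_{x,j}\leq\sum_{y\in T_x\text{ at depth}\leq j}a_y .
\end{equation}
To see this, apply the chain rule level by level. Given the levels above, the spins at depth $i$ are independent, so the increment at depth $i$ is at most the sum of its single-site terms. Further, $f_{x,i}$ is an average of $f_{y,0}$ over spins whose conditional law does not involve $\sigma_y$. By convexity, the term of $y$ is at most $a_y$. In particular, $\Ent f\leq\sum_xa_x$.

Fix $x\notin\W$, condition on the spins outside $T_x$, and normalise $f$ to have conditional mean one. Let $U_x$ be the set of vertices of $T_x$ at depth less than $D$. Since entropy is at most variance for functions of mean one,
\[
\Ent_{T_x}f_{x,0}\leq\frac{\Cov(f,I_x)^2}{\Var\,I_x},\qquad\Cov(f,I_x)=\Eb\,\Cov_{U_x}(f,I_x)+\Cov(f_{x,D},\phi).
\]
By the Pinsker and Cauchy--Schwarz inequalities, $(\Eb\,\Cov_{U_x}(f,I_x))^2\leq\Eb\,\Ent_{U_x}f$. By Lemma~\ref{lem:subg} and the variational formula for entropy, $\Cov(f_{x,D},\phi)^2\leq C\emm^{-cD}\,\Ent_{T_x}f_{x,D}$. Undoing the normalisation, averaging, and using \eqref{eq:chain}, we get
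\[
a_x\leq C\,\Eb\,\Ent_{U_x}f+C\emm^{-cD}\sum_{y\in T_x\text{ at depth}\leq D}a_y .
\]
For $x\in\W$ this holds trivially, because $a_x=0$. Now sum over $x$. Each $a_y$ appears at most $D+1$ times on the right, so for a large constant $D$ we obtain $\sum_xa_x\leq C\sum_x\Eb\,\Ent_{U_x}f$. The sets $U_x$ have bounded size. Comparison with the uniform measure on $U_x\setminus\W$ gives $\Eb\,\Ent_{U_x}f\leq C\sum_{v\in U_x}\Eb\,\Ent_vf$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $f\geq0$ be a function of $F$, and work with the joint law of $(\sigma,F)$. Then
\[
\Ent f=\Eb\,\Ent(f\mid\sigma)+\Ent\big(\Eb[f\mid\sigma]\big).
\]
The edges are independent given $\sigma$, and extra conditioning decreases the expected conditional entropy. So the first term is at most $\sum_e\Eb\,\Ent_ef$.

By Lemma~\ref{lem:spin}, the second term is at most $C\sum_v\Eb\,\Ent_v(\Eb[f\mid\sigma])$. Let $F_{-v}$ be the configuration on the edges not incident to $v$, and let $\sigma_{-v}$ be the spins other than $\sigma_v$. Given $\sigma_{-v}$, the configuration $F_{-v}$ is independent of $\sigma_v$ and of the edges at $v$. By convexity,
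\[
\Eb\,\Ent_v(\Eb[f\mid\sigma])\leq\Eb\,\Ent(f\mid\sigma_{-v},F_{-v})\leq\Eb\,\Ent(f\mid F_{-v})\leq C\sum_{e\ni v}\Eb\,\Ent_ef .
\]
The last step compares the conditional law of at most $\Delta$ edges with the uniform measure.
\end{proof}

\section{Typical configurations within a phase}\label{sec:static}

We take expectations in the configuration model. It produces a simple graph with probability $\Omega(1)$, so statements that hold w.h.p.\ transfer to $\G_{n,\Delta}$ \cite{JLR}. The failure of goodness is only counted on simple graphs that satisfy the assumption of Section~\ref{sec:good}.

Let $N(F)$ be the number of cyclic components of $(V,F)$. Let $\mathrm{cyc}(\sigma,F)$ be the total cycle rank (edges minus vertices plus one) of the components with spin $-$. From \eqref{eq:omega},
\begin{equation}\label{eq:ident}
\wt(F)=\sum_\sigma(q-1)^{\mathrm{cyc}(\sigma,F)}\omega(\sigma,F)=q^{N(F)}\sum_{\sigma:\ +\text{ on cyclic components}}\omega(\sigma,F).
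\end{equation}

\subsection{The first moment}

The \emph{type} of an oriented edge records the spins of its tail and head and whether it is an in-edge. Six types $i$ can occur, and their edge weights $\omega_i$ in \eqref{eq:omega} are $1$, $w$ or $w/(q-1)$. The \emph{profile} $\rho$ of $(\sigma,F)$ is the empirical distribution of the types. It determines the fraction $\alpha$ of $+$ spins.

To count the pairs with profile $\rho$, choose the spins, then the types of the half-edges, and then a compatible pairing. By Stirling's formula, their expected total $\omega$-weight is $n^{O(1)}\emm^{n\Psi(\rho)}$, where $\mathsf H$ denotes Shannon entropy and
\[
\Psi(\rho)=-b\,\mathsf H(\alpha)+(1-\alpha)\log(q-1)+\frac\Delta2\Big(\mathsf H(\rho)+\sum_i\rho_i\log\omega_i\Big).
\]
Let $\rho_h$ be the distribution on types proportional to $\omega_i$, multiplied by $\emm^h$ for each $+$ endpoint and by $q-1$ for each $-$ endpoint. Its fraction of $+$ spins is $\alpha(h)$, which increases from $0$ to $1$ with $h$. Put $S(\alpha(h))=\Psi(\rho_h)$, extended continuously to $[0,1]$. For any $\rho$ with $\alpha=\alpha(h)$,
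\begin{equation}\label{eq:S}
\Psi(\rho)=S(\alpha)-\frac\Delta2\,\mathrm{KL}(\rho\,\|\,\rho_h),\qquad S'(\alpha)=g(h).
\end{equation}
For the second identity, let $z(h)$ be the normalising constant of $\rho_h$, so that $(\log z)'=2\alpha$. Then
\[
S=-b\,\mathsf H(\alpha)-b(1-\alpha)\log(q-1)+\tfrac\Delta2\log z(h)-\Delta\alpha h ,
\]
and differentiating gives $S'=b(h+\psi(h))-\Delta h=g(h)$. We also record that
\[
\emm^{nS(1/q)}=q^n(1+w/q)^m,\qquad \emm^{nS(1)}=(1+w)^m .
\]

\begin{lemma}\label{lem:betac}
If $q>2$, then $\beta_u<\beta_c<\beta_s$. For every $q>1$, the unique maximiser of $S$ on $[1/q,1]$ is $1/q$ if $\beta<\beta_c$, and $\alpha_+$ if $\beta>\beta_c$.
\end{lemma}
\begin{proof}
For $q\leq2$ this follows from \eqref{eq:S} and the sign of $g$. Let $q>2$. At $\beta=\beta_c$ we have
\[
(1+w)^{\Delta/2}=(q-1)\big(1+\tfrac w{q-1}\big)^{\Delta/2}.
\]
On a $\Delta$-regular graph this makes $\sum_F\omega(\sigma,F)$ invariant under flipping all spins, so $S(\alpha)=S(1-\alpha)$. Thus $1/q$, $1/2$ and $1-1/q$ are critical points of $S$. Since $g'$ has at most two zeros, these are the only critical points and they are nondegenerate. The outer two are therefore the global maxima. In particular $g'(0)<0$ and $g$ is positive somewhere on $(0,\infty)$, which gives $\beta_u<\beta_c<\beta_s$.

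Now fix $\alpha>1/q$. This fixes $h+\psi(h)$, so as $\beta$ grows, $h$ decreases and $\psi(h)$ increases. Hence $S'(\alpha)$ is strictly increasing in $\beta$, and so is $S(\alpha)-S(1/q)$. The lemma follows, since $\alpha_+$ is the only possible local maximum in $(1/q,1]$.
\end{proof}

Let $(\rho^\circ,\alpha^\circ)$ be $(\rho_{h_+},\alpha_+)$ in the ordered case and $(\rho_0,1/q)$ in the disordered case. Let $S^\circ=S(\alpha^\circ)$, and let $\varrho$ be the probability of an in-edge under $\rho^\circ$. For a small constant $\epsilon>0$, define a set $\mathcal A$ of configurations and an interval $\J$ by
\[
(\mathcal A,\J)=\begin{cases}(\Omega,\ [1/q-\epsilon,1])&\text{if the phase is dominant,}\\(\Omega^\ord,\ [\alpha_--\epsilon,1])&\text{for a non-dominant ordered phase,}\\(\Omega^\dis,\ [0,\alpha_-+\epsilon])&\text{for a non-dominant disordered phase.}\end{cases}
\]
By Lemma~\ref{lem:betac} and Section~\ref{sec:phases}, $\alpha^\circ$ is the unique maximiser of $S$ on $\J$, and $S''(\alpha^\circ)<0$. Together with \eqref{eq:S} and Pinsker's inequality, this gives
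\begin{equation}\label{eq:quad}
\Psi(\rho)\leq S^\circ-c\|\rho-\rho^\circ\|_\infty^2\qquad\text{whenever }\alpha\in\J .
\end{equation}
We call $\rho$ \emph{typical} if $\|\rho-\rho^\circ\|_\infty\leq n^{-1/3}$.

\subsection{The planted model}\label{sec:planted}

The \emph{planted model} with profile $\rho$ is a uniformly random triple (pairing, $\sigma$, $F$) with that profile.

\begin{lemma}\label{lem:N}
For each constant $y\geq1$ and every profile, the planted model satisfies $\Eb\,y^{N(F)}\leq n^{O(1)}$.
\end{lemma}
\begin{proof}
Condition on $\sigma$ and on the types of all half-edges. The in-edges with spin $+$ and those with spin $-$ then form two independent uniform pairings, so it suffices to treat one of them.

As long as some vertex has exactly one unpaired half-edge, pair it and discard the resulting edge. This does not change the number of cyclic components. What remains is a uniform pairing in which every non-isolated vertex has degree at least two. Expose it one component at a time. A step can complete a component only if that component has exactly two unpaired half-edges and these are paired together. When $2j$ half-edges remain, this has probability at most $1/(2j-1)$. The expectation is therefore at most $\prod_{j\leq m}(1+\frac y{2j-1})=n^{O(1)}$.
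\end{proof}

The \emph{broadcast tree} is the infinite $b$-ary tree in which each edge independently receives a type from $\rho^\circ$, conditioned on the spin of its upper endpoint. Let $p_\pm$ be the probability that an edge below a vertex of spin $\pm$ is an in-edge. In the disordered case $p_+=p_-=\hat p<1/b$. In the ordered case
\[
p_+=\frac{w\emm^{h_+}}{(1+w)\emm^{h_+}+q-1},\qquad p_-=\frac w{\emm^{h_+}+q-1+w}.
\]

\begin{lemma}\label{lem:broadcast}
In the ordered case $bp_-<1<bp_+$, and the component below a $+$ vertex is finite with probability $\emm^{-h_+}$. Wire the vertices at depth $L$ whose downward component is infinite. Let $\delta_L$ be the probability that the root then has message less than $h_0$, maximised over the spin of the root. Then $\delta_L\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
We have $1-p_++p_+\emm^{-h_+}=\emm^{-\psi(h_+)}$. So $\emm^{-h_+}<1$ is a fixed point of the generating function $y\mapsto(1-p_++p_+y)^b$. Hence it is the extinction probability, and $bp_+>1$. The derivative at this fixed point equals $bp_-$, which must therefore be less than one.

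Give the root the odds $\emm^{h_+}:(q-1)$. The top $L$ levels then have the law \eqref{eq:omega}, with an extra factor $\emm^{h_+}$ for each $+$ spin at depth $L$. Learning that the component below such a vertex is finite cancels this factor. Learning that it is infinite forces the spin to be $+$. So, given the wired set, the root has odds $\emm^H:(q-1)$, where $H$ is its message.

Consequently $\emm^H/(\emm^H+q-1)$ has mean $\emm^{h_+}/(\emm^{h_+}+q-1)$. On the other hand, $H$ is at most the message obtained by wiring all vertices at depth $L$, and this decreases to $h_+$. Thus $H\to h_+$ in probability. The same holds conditionally on either spin of the root.
\end{proof}

We fix $L$ so that $2b^{2\ell}\sqrt{\delta_L}\leq1/2$.

\begin{lemma}\label{lem:planted}
In the planted model with a typical profile, the following hold.
\begin{enumerate}
\item Let $\log^2n\leq s'\leq s$. With probability $1-\emm^{-\Omega(s')}$ we have $N(F)\leq s'$ and, in addition:
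in the disordered case, no component has more than $s'$ vertices; in the ordered case, no component of spin $-$ has more than $s'$ vertices, and $\zeta(F)\geq\frac12(\zeta_-+\zeta_+)$.
\item The probability that $F$ is not good is at most $\emm^{-\Omega(s)}$ in the ordered case, and at most $\emm^{-\Omega(s)}+n^{2-M/4}$ in the disordered case.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $N(F)$ follows from Lemma~\ref{lem:N} and Markov's inequality.

For the rest, condition on $\sigma$ and expose edges one at a time. A step chooses an unpaired half-edge and reveals its type and its partner. Unpaired half-edges of the same spin are exchangeable. So during the first $k=O(n^{2/3})$ steps, the type is within total variation distance $O(n^{-1/3})$ of its law in the broadcast tree, and the partner is uniform among the unpaired half-edges of the required spin. In particular, the step is a \emph{collision}, meaning that it reaches a vertex seen before, with probability $O(k/n)$.

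Below, $B$ is either empty or one of the balls $B(v,R)$ with $R\in\{R_1,R_2\}$, and clusters are the components of $F\setminus E(B)$. We take a union bound over $B$ at the end. Exposing $B$ takes $O(n^{1/10})$ steps.

\medskip\noindent\emph{Large clusters.}
After exposing $B$, explore the cluster of a vertex $u$. Call the unpaired half-edges at its discovered vertices \emph{active}. Their number has bounded increments, with drift $bp_{\sigma_u}-1+o(1)$. A cluster with more than $s'$ vertices needs at least $s'$ steps. By Azuma's inequality, the following holds with probability $1-\emm^{-\Omega(s')}$. If the drift is negative, the exploration ends in fewer than $s'$ steps. If the drift is positive and the exploration lasts $s'$ steps, then it lasts $n^{2/3}$ steps and then has $\Omega(n^{2/3})$ active half-edges.

Suppose that the latter happens for $u$, and then for a vertex $u'$ not yet found to lie in the cluster of $u$. With probability $1-\emm^{-\Omega(n^{1/3})}$, the second exploration uses at most half of the active half-edges of $u$. Now pair a small constant fraction of the remaining ones. Each such step creates an in-edge to the cluster of $u'$ with probability $\Omega(n^{-1/3})$. It closes a cycle in the cluster of $u$ with probability $\Omega(n^{-1/3})$, and this needs no second vertex. So both events occur with probability $1-\emm^{-\Omega(n^{1/3})}$. A union bound over $u$ and $u'$ gives (G1) and the size bounds in Item~1. It also shows that every component with more than $s'$ vertices is cyclic.

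\medskip\noindent\emph{The value of $\zeta$.}
In the ordered case, choose $s'$ vertices independently and uniformly. Explore their components in turn, stopping each exploration when it exceeds $s'$ vertices. By Lemma~\ref{lem:broadcast}, each of them exceeds this size with conditional probability at least
\[
\alpha_+\big(1-\emm^{-\Delta\psi(h_+)}\big)-o(1)=\zeta_+-o(1).
\]
So the fraction of vertices in components of size at most $s'$ has $s'$-th moment at most $(1-\zeta_++o(1))^{s'}$. Markov's inequality completes Item~1. In the disordered case, Item~1 with $s'=s$ gives $\zeta(F)\leq s^2/n$.

\medskip\noindent\emph{Merged leaves.}
Expose $B$, and then explore the cluster of each leaf until it is complete or exceeds $s$ vertices. This takes at most $n^{1/9}$ steps, so there are at least $j$ collisions with probability at most $n^{-j/2}$. A small cluster with $i\geq2$ leaves causes at least $i-1\geq i/2$ collisions. Hence more than $j$ leaves are merged with probability at most $n^{-j/4}$. Take $j=s$ in the ordered case and $j=M$ in the disordered case.

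\medskip\noindent\emph{Weak vertices.}
Run the same exploration, but first expose $B$ only down to height $L$. Attach to each vertex $z$ of height $L$ an independent broadcast tree with root spin $\sigma_z$. Couple each later step, in $T_z$ or in the clusters of its leaves, with the corresponding edge of that tree.

A step is \emph{defective} if it is a collision or if the two types differ. This has conditional probability $O(n^{-1/3})$, so with probability $1-\emm^{-\Omega(s)}$ there are at most $s$ defective steps. Call $z$ \emph{spoiled} if a defective step starts or ends in the part of the graph explored from $z$; we stop coupling for $z$ at that point. Then at most $2s\leq2^{J-1}$ vertices are spoiled. If $z$ is not spoiled, every leaf of $T_z$ with an infinite component in the broadcast tree is big. So an unspoiled $z$ can be weak only if its broadcast tree has message less than $h_0$. These events are independent, and each has probability at most $\delta_L$.

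A weak cut vertex has $2^J$ weak descendants of height $L$, arranged in one of at most $(b^{2\ell})^{2^J}$ binary patterns. At least half of them are unspoiled. The probability of this is at most $(2b^{2\ell}\sqrt{\delta_L})^{2^J}\leq2^{-s}$. A union bound over the cut vertices gives (G3).
\end{proof}

\subsection{A lower bound on the weight of the phase}

A \emph{lollipop} of length $k$ is a non-backtracking walk $v_0,\dots,v_k$ whose first repeated vertex is $v_k$. Let $\mathcal L_k$ be the number of these. There are at most $n\Delta b^{k-1}$ non-backtracking walks of length $k$, and the last step returns to the walk with probability $O(k/n)$. So $\Eb\,\mathcal L_k=O(kb^k)$. Since $b\theta<1$, w.h.p.
\begin{equation}\label{eq:lolli}
\sum_k\theta^k\mathcal L_k\leq\log n .
\end{equation}

\begin{lemma}\label{lem:ising}
In the ordered case let $k_0=\lceil\frac12(\alpha_-+\alpha_+)n\rceil$. W.h.p., the pairs $(\sigma,F)$ with at least $k_0$ plus spins have total $\omega$-weight at least $\exp(nS^\circ-O(\log^2n))$.
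\end{lemma}
\begin{proof}
Let $n_+$ be the number of plus spins. For $t\in[0,\log n]$, let
\[
Z_t=\sum_{(\sigma,F):\,n_+\geq k_0}\emm^{tn_+}\omega(\sigma,F).
\]
Summing over $F$ leaves a two-spin system. An edge has weight $1+w$ for $++$, weight $1+w/(q-1)$ for $--$, and weight $1$ otherwise.

For $t\geq0$, let $h^{(t)}\geq h_+$ solve $h=t+b\psi(h)$, and put $\alpha^{(t)}=\alpha(h^{(t)})$ and $\Phi(t)=S(\alpha^{(t)})+t\alpha^{(t)}$. By \eqref{eq:S}, $\Phi'(t)=\alpha^{(t)}\geq\alpha_+$. Since $h^{(t)}\geq t$, we have $1-\alpha^{(t)}=O(\emm^{-t})$, and so $\Phi(t)=t+S(1)+O(\emm^{-t})$. Define $f(t)=\log Z_t-n\Phi(t)$. The all-plus assignment shows that $f(\log n)\geq-O(1)$.

By \eqref{eq:quad} and Markov's inequality, w.h.p.\ the layer $|n_+-k_0|\leq\log^2n$ has weight at most $\emm^{n(S^\circ-c_0)}$ at $t=0$, for some constant $c_0>0$. Since $\Phi(t)\geq S^\circ+t\alpha_+$, its weight at any $t\geq0$ is at most $\emm^{n(\Phi(t)-c_0)}$. We will show that
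\begin{equation}\label{eq:ode}
f(t)\geq-c_0n/2\quad\Longrightarrow\quad f'(t)\leq C\log n .
\end{equation}
Following $t$ down from $\log n$ to $0$ then gives $f(0)\geq-O(\log^2n)$, which is the lemma.

To prove \eqref{eq:ode}, note that $f'(t)=\Eb\,n_+-n\alpha^{(t)}$, and fix $k_1=O(\log n)$ with $(b\theta)^{k_1}\leq1/n$. An \emph{instance} $I$ consists of a set $U$ of at most $k_1+1$ deleted vertices, together with a label $+$, $-$ or ``absent'' on each edge leaving $U$. An edge labelled $\pm$ acts as an edge to a fixed spin $\pm$. The instance defines a measure on the assignments to $V\setminus U$ that have at least $k_0$ plus spins. For $v\notin U$, define $h(I,v)$ by requiring that $v$ has odds $\emm^{h(I,v)}:(q-1)$ in this measure.

Weights in an instance agree with weights in $G$ up to a factor $\emm^{O(\log^2n)}$. Under the hypothesis of \eqref{eq:ode}, the assignments with exactly $k_0-1$ plus spins therefore have relative weight $\emm^{-\Omega(n)}$ in every instance. So, up to a factor $1+\emm^{-\Omega(n)}$, fixing $\sigma_v=+$ and fixing $\sigma_v=-$ impose the same constraint on the other spins.

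Now delete $v$, and change the labels of its edges to $V\setminus U$ from $-$ to $+$, one at a time. The change at the edge $\{v,u\}$ multiplies the partition function by exactly $\emm^{\psi(h(I_u,u))}$, where $I_u$ is the intermediate instance with that edge absent. Therefore
\[
h(I,v)\leq t+\sum_{u\notin U,\ u\sim v}\psi\big(h(I_u,u)\big)+\beta\cdot\#\{\text{non-absent edges from $v$ to }U\}+\emm^{-\Omega(n)}.
\]
Unroll this inequality to depth $k_1$, starting from $U=\emptyset$. The recursion follows self-avoiding walks from $v$, and each non-absent edge into $U$ completes a lollipop. We have $t+b\psi(h^{(t)})=h^{(t)}$ and $\psi(h)\leq\psi(h^{(t)})+\theta\max\{h-h^{(t)},0\}$. At depth $k_1$ we use the bound $h-h^{(t)}\leq b\beta+1$. If $\mathcal L_k(v)$ counts the lollipops of length $k$ that start at $v$, the result is
\[
h(\emptyset,v)\leq t+\Delta\psi(h^{(t)})+C\sum_k\theta^k\mathcal L_k(v)+C/n .
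\]
Since $t+\Delta\psi(h^{(t)})=h^{(t)}+\psi(h^{(t)})$, it follows that
\[
\Pr(\sigma_v=+)\leq\alpha^{(t)}+C\sum_k\theta^k\mathcal L_k(v)+C/n .
\]
Summing over $v$ and using \eqref{eq:lolli} proves \eqref{eq:ode}.
\end{proof}

\begin{lemma}\label{lem:lower}
W.h.p., $\sum_{F\in\Omega^\circ}\wt(F)$ is at least $\exp(nS^\circ-O(\log^6n))$ in the ordered case, and at least $\frac12\exp(nS^\circ)$ in the disordered case.
\end{lemma}
\begin{proof}
In the ordered case take $s'=\lceil\log^3n\rceil$. Consider the pairs with $n_+\geq k_0$ that have an atypical profile or violate Item~1 of Lemma~\ref{lem:planted}. By \eqref{eq:quad}, that lemma and Markov's inequality, w.h.p.\ their total $\omega$-weight is at most $\exp(nS^\circ-\Omega(\log^3n))$. So the remaining pairs still have the weight given by Lemma~\ref{lem:ising}. Each of them has $F\in\Omega^\ord$ and $\mathrm{cyc}(\sigma,F)\leq\Delta(s')^2$. The first identity in \eqref{eq:ident} gives the bound.

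In the disordered case, $\wt(F)\geq q^n(w/q)^{|F|}$. So the sum is at least $\emm^{nS^\circ}$ times the probability of $\Omega^\dis$ under percolation with parameter $\hat p\leq\theta$. Every vertex in a cyclic component is the start of a lollipop of in-edges. By \eqref{eq:lolli}, percolation has $\Eb\,\zeta(F)\leq(\log n)/n$, so the probability in question is at least $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:good}}

Fix $F\in\mathcal A$. Normalising the last sum in \eqref{eq:ident} gives a random $\sigma$ in which cyclic components are $+$ and each other component is $+$ with probability $1/q$. Its fraction $\alpha$ of plus spins has mean $\frac1q+(1-\frac1q)\zeta(F)$. By the definition of $(\mathcal A,\J)$ and Markov's inequality, $\alpha\in\J$ with probability at least $\epsilon$. Hence
\[
\wt(F)\leq\epsilon^{-1}q^{N(F)}\sum_{\sigma:\ \alpha\in\J}\omega(\sigma,F).
\]

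Let $\mathcal B$ be the set of $F\in\mathcal A$ that are not good or have $\big||F|-\varrho m\big|>n^{3/4}$. The second condition forces the profile to be atypical. Sum the last display over $\mathcal B$, split according to the profile, and take expectations over the graph. For atypical profiles use \eqref{eq:quad} and Lemma~\ref{lem:N}. For typical profiles use in addition the Cauchy--Schwarz inequality. This gives
\[
\Eb\sum_{F\in\mathcal B}\wt(F)\leq n^{O(1)}\,\emm^{nS^\circ}\Big(\emm^{-\Omega(n^{1/3})}+\sqrt\eta\Big),
\]
where $\eta$ is the bound in Item~2 of Lemma~\ref{lem:planted}, and the exponent $O(1)$ does not depend on $M$. By Markov's inequality, the same bound holds w.h.p.\ for the sum itself, with an extra factor $n$.

Now divide by the lower bound of Lemma~\ref{lem:lower}. In the ordered case the ratio is at most $\exp(O(\log^6n)-\Omega(\log^7n))$. In the disordered case it is at most $n^{O(1)-M/8}$. For large $M$, both are less than $n^{-K}$. Since $\mathcal A\supseteq\Omega^\circ$, and $\mathcal A=\Omega$ when the phase is dominant, the theorem follows.\qed

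\end{document}
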